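\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ba}{\mathbf{a}}
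\newcommand{\bb}{\mathbf{b}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\pr}{pr}

\title[On the support of Schubert structure constants]{On the support of Schubert structure constants in equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 14N15, 19L47, 05E14, 52B40}
\keywords{Equivariant $K$-theory, Schubert structure constants, $M^\natural$-convex sets, saturated Newton polytopes, Bott--Samelson varieties}

\begin{document}
\begin{abstract}
We determine, in every finite Lie type, which monomials occur in the structure constants of the equivariant $K$-theory of $G/B$ in the Kostant--Kumar basis.
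Each support is an $M^\natural$-convex set, cut out by inequalities that come from ordinary Schubert calculus on Levi subgroups.
For the basis of structure sheaves, we show that the support is an order ideal in this set and need not be $M^\natural$-convex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The equivariant $K$-theory of a flag variety has two Schubert bases.
One consists of the structure sheaves of Schubert varieties, which in type $A$ are represented by double Grothendieck polynomials.
The other consists of the ideal sheaves of their boundaries and is, up to conventions, the basis of Kostant and Kumar \cite{KK,GK}.
In both cases the structure constants are polynomials whose coefficients have known signs.
This paper asks which of the coefficients are nonzero.

Let $G$ be a complex semisimple group of adjoint type and rank $n$.
Fix opposite Borel subgroups $B,B^-$, and let $T=B\cap B^-$ and $X=G/B$.
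Let $W$ be the Weyl group and $\rho$ the half-sum of the positive roots.
We use the simple roots $\alpha_1,\ldots,\alpha_n$ to identify the root lattice with $\ZZ^n$.
For $w\in W$, let $X_w$ and $X^w$ be the closures of the cells $X_w^\circ=BwB/B$ and $B^-wB/B$, and let $\partial X_w$ and $\partial X^w$ be the complements of these cells.
Write $\sigma^w=[X^w]\in\HH^*(X)$ for the ordinary Schubert class.

\begin{definition}[Structure constants]
Let $\xi^w:=[\OO_{X^w}(-\partial X^w)]$ and $\OO^w:=[\OO_{X^w}]$ in $K_T(X)$.
Define $d_{u,v}^w$ and $c_{u,v}^w$ in the representation ring of $T$ by
$$
\xi^u\cdot\xi^v\;=\;\sum_{w\in W}d_{u,v}^w\,\xi^w
\qquad\text{and}\qquad
\OO^u\cdot\OO^v\;=\;\sum_{w\in W}c_{u,v}^w\,\OO^w.
$$
\end{definition}

Both constants vanish unless $u,v\le w$ in Bruhat order.
Anderson, Griffeth, and Miller \cite{AGM} proved that they are polynomials in the variables
$$
x_i\;:=\;1-e^{-\alpha_i},
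$$
and that the coefficient of $\bx^\ba$ is zero or has sign $(-1)^{|\ba|+\ell(w)-\ell(u)-\ell(v)}$.
This had been conjectured by Graham--Kumar \cite{GK} and Griffeth--Ram \cite{GR}, and it extends the positivity theorems of Graham \cite{Graham} and Brion \cite{Brion}.
We write $\Supp(g)\subset\NN^n$ for the set of exponents of a polynomial $g\in\ZZ[\bx]$.

A polynomial has a \emph{saturated Newton polytope} (SNP) when its support contains all lattice points of its convex hull \cite{MTY}.
A stronger condition is that the support be $M^\natural$-convex.
For the polynomials that \emph{represent} Schubert classes in type $A$, the stronger condition is known.
It was proved for Schubert polynomials in \cite{FMS}, for double Schubert polynomials in \cite{CCMM}, for Grothendieck polynomials by Nguyen-Dang and Wang \cite{NW}, and for double Grothendieck polynomials by Cid-Ruiz \cite{CR}.
For the polynomials that \emph{multiply} Schubert classes, Robichaux, Yadav, and Yong \cite{RYY} conjectured the SNP property in the equivariant cohomology of Grassmannians.
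The question of when a cohomological structure constant is a nonzero polynomial is studied in \cite{ARY,CFXY}.

Our main result describes the whole support of $d_{u,v}^w$.
It uses the following invariant of ordinary cohomology.

\begin{definition}\label{def:defect}
For $u,v\le w$, the \emph{defect} is
$$
\delta(u,v;w)\;:=\;\min\big\{\ell(u)-\ell(u')\;\big|\;u'\le_L u\ \text{ and }\ \sigma^{u'}\sigma^v\cap[X_w]\neq0\big\},
$$
where $u'\le_Lu$ means that $\ell(u)=\ell(uu'^{-1})+\ell(u')$.
The choice $u'=e$ is always allowed.

Let $I\subseteq[n]$, let $W_I$ be the corresponding parabolic subgroup, and let $z$ be the shortest element of $W_Iw$.
For $y\le w$, the set $\{y'\in W_I\mid y'z\ge y\}$ has a smallest element by Deodhar's lemma \cite{Deodhar}.
We denote it by $y_I$.
The number $\delta(u_I,v_I;w_I)$ is computed on the flag variety of the Levi subgroup with Weyl group $W_I$.
\end{definition}

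\begin{headthm}\label{thm:main}
For every $G$ and all $u,v\le w$, the support of $d_{u,v}^w$ is an $M^\natural$-convex set, and so $d_{u,v}^w$ has the SNP property.
More precisely, $\bx^\ba$ occurs in $d_{u,v}^w$ if and only if
$$
\ba\;\le\;\rho-w\rho
\qquad\text{and}\qquad
\sum_{i\in I}a_i\;\ge\;\delta(u_I,v_I;w_I)\quad\text{for all }I\subseteq[n].
$$
The top monomial $\bx^{\rho-w\rho}$ occurs with coefficient $\pm1$.
\end{headthm}

Thus the vanishing of ordinary Schubert products controls the vanishing of every coefficient in equivariant $K$-theory for this basis.
The theorem has the following consequences.

\begin{headcor}\label{cor:main}
Let $u,v,w\in W$.
\begin{enumerate}[\rm (i)]
\item We have $d_{u,v}^w\ne0$ if and only if $u,v\le w$.
In that case, the homogeneous component of degree $k$ is nonzero exactly when $\delta(u,v;w)\le k\le|\rho-w\rho|$, and its support is then $M$-convex.
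\item In ordinary $K$-theory, $\xi^w$ occurs in $\xi^u\xi^v$ if and only if $\sigma^{w'}$ occurs in $\sigma^u\sigma^v$ for some $w'\le w$.
\end{enumerate}
\end{headcor}

The component of degree $\ell(u)+\ell(v)-\ell(w)$ is the structure constant of equivariant cohomology, so part (i) contains the SNP property in that setting.

For structure sheaves, the same lower bounds hold and the support has no gaps above them.
However, convexity can fail at the top.
Since pullback to $G/B$ preserves the classes $\OO^w$, part (i) below applies to every $G/P$.

\begin{headthm}\label{thm:structure}
The following statements hold:
\begin{enumerate}[\rm (i)]
\item For all $u,v\le w$, we have $\Supp(c_{u,v}^w)\subseteq\Supp(d_{u,v}^w)$.
If $\ba\in\Supp(c_{u,v}^w)$, $\bb\in\Supp(d_{u,v}^w)$, and $\bb\le\ba$, then $\bb\in\Supp(c_{u,v}^w)$.
In particular, a nonzero $c_{u,v}^w$ has lowest degree $\delta(u,v;w)$.
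\item If the Dynkin diagram of $G$ contains $D_5$, then some nonzero $c_{u,v}^w$ has a support that is not $M^\natural$-convex.
\end{enumerate}
\end{headthm}

We do not determine the maximal monomials of $c_{u,v}^w$, and we do not know whether its support is always $M^\natural$-convex in type $A$.

Our starting point is Cid-Ruiz's rigidity theorem \cite[Theorem~3.2]{CR}.
There, each coefficient of a $K$-class is viewed as the dimension of a space of adjoint sections, and nonvanishing is passed from one coefficient to the next.
We prove an equivariant version for pairs, in which a single homogeneous logarithmic form certifies a whole range of coefficients (Theorem~\ref{thm:rigidity}).
We apply it to a family of triple intersections of Schubert varieties, of the kind used in \cite{AGM,Kumar}.
The key point is that, for the basis $\{\xi^w\}$, this family carries a logarithmic form of smallest multidegree, and that this multidegree depends only on $w$ (Proposition~\ref{prop:form}).

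\medskip
\noindent\textbf{Convention.}
All varieties are defined over $\CC$.
We abbreviate ``simple normal crossings'' to SNC.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:poly} collects the discrete convexity that we need.
Section~\ref{sec:rigidity} gives the nonvanishing criterion for coefficients of $K$-polynomials.
In Section~\ref{sec:triple}, we construct the family of triple intersections and compute the data that enter this criterion.
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:structure} in Section~\ref{sec:structure}.

\section{\texorpdfstring{$M^\natural$}{M-natural}-convex sets}\label{sec:poly}

Our references for this section are \cite{Murota} and \cite[Chapter~44]{Schrijver}.
We order $\ZZ^n$ coordinatewise and denote its standard basis by $\ee_1,\ldots,\ee_n$.
We set $\one:=\sum_i\ee_i$, $\ba(I):=\sum_{i\in I}a_i$, and $|\ba|:=\ba([n])$.

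\begin{definition}
Let $S\subset\NN^n$ be finite and nonempty.
It is \emph{$M$-convex} if, whenever $\ba,\bb\in S$ and $a_i>b_i$, some index $j$ with $a_j<b_j$ satisfies $\ba-\ee_i+\ee_j\in S$ and $\bb+\ee_i-\ee_j\in S$.
It is \emph{$M^\natural$-convex} if $\{(\ba,k-|\ba|)\mid\ba\in S\}$ is $M$-convex for $k\gg0$.
\end{definition}

\begin{remark}\label{rem:facts}
In an $M^\natural$-convex set, all minimal elements have the same degree, and so do all maximal elements.
Each degree between these two occurs, and the elements of that degree form an $M$-convex set.
The independent integer vectors of an integral polymatroid form an $M^\natural$-convex set.
\end{remark}

\begin{lemma}\label{lem:box}
Let $r:2^{[n]}\to\NN$ be supermodular with $r(\varnothing)=0$, and let $\bm\in\NN^n$ satisfy $\bm(I)\ge r(I)$ for all $I$.
Then
$$
S\;:=\;\big\{\ba\in\NN^n\mid\ba\le\bm\ \text{ and }\ \ba(I)\ge r(I)\text{ for all }I\subseteq[n]\big\}
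$$
is $M^\natural$-convex, and its minimum degree is $r([n])$.
\end{lemma}
\begin{proof}
The function $I\mapsto\bm(I)-r(I)$ is nonnegative and submodular.
Hence
$$
g(I)\;:=\;\min_{J\supseteq I}\big(\bm(J)-r(J)\big)
$$
is the rank function of a polymatroid of rank $|\bm|-r([n])$.
A vector $\bb\in\NN^n$ is independent in this polymatroid if and only if $\bb(J)\le\bm(J)-r(J)$ for all $J$, that is, if and only if $\bm-\bb\in S$.
The exchange axiom is preserved by the reflection $\bb\mapsto\bm-\bb$, so both claims follow.
\end{proof}

\section{Nonvanishing of coefficients of \texorpdfstring{$K$}{K}-polynomials}\label{sec:rigidity}

In this section, $T=(\CC^*)^n$.
A section $\eta$ of a $T$-linearized line bundle has \emph{degree} $\gamma\in\ZZ^n$ if $t^*\eta=t^\gamma\eta$ for all $t\in T$.

Let $V=\Spec R$, where $R=\CC[y_1,\ldots,y_N]$ and $\deg(y_k)=\beta_k\in\NN^n\setminus\{\zero\}$.
Set $\kappa:=\sum_k\beta_k$.
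The \emph{$K$-polynomial} of a finitely generated $\ZZ^n$-graded $R$-module $M$ is
$$
\K(M;\bt)\;:=\;\Hilb_M(\bt)\prod_{k=1}^N\big(1-\bt^{\beta_k}\big).
$$
It is the class of $M$ in $K_T(V)=\ZZ[t_1^{\pm1},\ldots,t_n^{\pm1}]$.

For $I\subseteq[n]$, let $\pr_I:V\to V_I$ be the projection onto the coordinates whose degree is supported in $I$.
For a closed irreducible $T$-stable subvariety $D\subseteq V$, set
$$
r_D(I)\;:=\;\codim\big(\overline{\pr_I(D)},\,V_I\big).
$$
For $\ba\in\NN^n$, let
$$
E_\ba\;:=\;\prod_{i=1}^n\big(\CC^{a_i+1}\setminus\{0\}\big)
\qquad\text{and}\qquad
\PP^\ba\;:=\;E_\ba/T\;=\;\PP^{a_1}\times\cdots\times\PP^{a_n},
$$
with coordinates $p_{i,0},\ldots,p_{i,a_i}$ on the $i$-th factor.
Let $\Sigma_\ba$ be the vector space of maps $s=(s_1,\ldots,s_N):E_\ba\to V$ in which $s_k$ is a form of multidegree $\beta_k$.
These maps are $T$-equivariant.
For each $p\in E_\ba$, evaluation at $p$ is a linear surjection $\Sigma_\ba\to V$.

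The first lemma is a version of the criterion for positivity of multidegrees in \cite{CCLMZ,CCC}.
In characteristic zero it has a direct proof.

\begin{lemma}\label{lem:meet}
The function $r_D$ is nondecreasing and supermodular, and $r_D(\varnothing)=0$.
The image of a general $s\in\Sigma_\ba$ meets $D$ if and only if $\ba(I)\ge r_D(I)$ for all $I\subseteq[n]$.
\end{lemma}
\begin{proof}
Let $V^{(i)}\subseteq V$ be the span of the coordinate directions $k$ for which the $i$-th entry of $\beta_k$ is positive.
Then $\ker(\pr_I)=\sum_{i\notin I}V^{(i)}$.
By generic smoothness, a general point $y\in D$ satisfies
\begin{equation}\label{eq:rank}
r_D(I)\;=\;\dim V-\dim\Big(T_yD+\sum_{i\notin I}V^{(i)}\Big).
\end{equation}
This gives the first assertion.

The set $\Gamma:=\{(s,p)\mid s(p)\in D\}$ is an affine bundle over $E_\ba\times D$, and so it is irreducible.
It dominates $\Sigma_\ba$ if and only if the differential of $\Gamma\to\Sigma_\ba$ is surjective at a general point $(s,p)$.
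With $y=s(p)$, this means that
\begin{equation}\label{eq:transverse}
T_yD+\operatorname{im}(ds_p)\;=\;V.
\end{equation}
Since $\prod_i\mathrm{GL}_{a_i+1}$ acts transitively on $E_\ba$, we may assume that $p_{i,0}=1$ and $p_{i,j}=0$ for $j\ge1$.
The derivatives $\partial s/\partial p_{i,0}$ at $p$ are then tangent to the $T$-orbit of $y$, so they lie in $T_yD$.
The value $y$ and the derivatives $\partial s/\partial p_{i,j}\in V^{(i)}$ for $1\le j\le a_i$ are given by distinct coefficients of $s$.
Hence \eqref{eq:transverse} says that $V/T_yD$ is spanned when we choose $a_i$ general vectors from $V^{(i)}$ for each $i$.

By Rado's theorem \cite{Rado}, general vectors chosen from subspaces $L_1,\ldots,L_m$, one from each, span a space of dimension
$\min_{J\subseteq[m]}\big(\dim\sum_{j\in J}L_j+m-|J|\big)$.
By \eqref{eq:rank}, condition \eqref{eq:transverse} is therefore equivalent to $\ba(I)\ge r_D(I)$ for all $I$ containing $\{i\mid a_i=0\}$.
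The remaining inequalities follow from these because $r_D$ is nondecreasing.
\end{proof}

\begin{remark}[Kawamata--Viehweg vanishing, {\cite[Theorem~1-2-3]{KMM}}]\label{rem:KV}
Let $Y$ be a smooth variety with a projective morphism $f$ to an affine variety, and let $\Delta$ be a reduced SNC divisor on $Y$.
Suppose that $\Delta$ is the support of an effective divisor $A$ that is $f$-nef and $f$-big.
For small rational $\varepsilon>0$, the coefficients of $\Delta-\varepsilon A$ lie in $(0,1)$.
Hence $\HH^j(Y,\omega_Y(\Delta))=0$ for all $j>0$.
\end{remark}

\begin{setup}\label{setup}
Let $Y$ be a smooth irreducible $T$-variety, $f:Y\to V$ a projective equivariant morphism, and $\Delta\subset Y$ a $T$-stable reduced SNC divisor.
Assume that there are a smooth projective $T$-variety $Z$, a $T$-stable effective ample divisor $A$ on $Z$, and an equivariant morphism $h:Y\to Z$ such that
\begin{enumerate}[\rm (a)]
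\item $h^{-1}(\Supp A)=\Delta$ as sets, and
\item $(f,h):Y\to V\times Z$ is generically finite onto its image.
\end{enumerate}
Set $D:=f(Y)$ and
$$
\K_{Y,\Delta}(\bt)\;:=\;\sum_j(-1)^j\,\K\big(\HH^j(Y,\OO_Y(-\Delta));\bt\big).
$$
Assume that $\K_{Y,\Delta}$ has no negative exponents, and write $\K_{Y,\Delta}(\one-\bx)=\sum_\ba g_\ba\bx^\ba$.
\end{setup}

Let $M:=\HH^0(Y,\omega_Y(\Delta))$ be the graded $R$-module of logarithmic forms.
Remark~\ref{rem:KV} applies to $h^*A$, so $\omega_Y(\Delta)$ has no higher cohomology.
Since $\omega_V$ is generated in degree $\kappa$, equivariant Grothendieck duality for $f$ gives
\begin{equation}\label{eq:duality}
\K(M;\bt)\;=\;\pm\,\bt^{\kappa}\,\K_{Y,\Delta}(\bt^{-1}).
\end{equation}

\begin{theorem}\label{thm:rigidity}
In Setup~\ref{setup}, we have $g_\ba\ne0$ if and only if both of the following conditions hold:
\begin{enumerate}[\rm (i)]
\item $\ba(I)\ge r_D(I)$ for all $I\subseteq[n]$.
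\item $M$ has a nonzero homogeneous element of degree at most $\kappa-\ba$.
\end{enumerate}
\end{theorem}

The first half of the proof, which writes $\pm g_\ba$ as a dimension, follows the method of \cite{Brion,AGM}.

\begin{proof}
Write $E=E_\ba$ and $\PP=\PP^\ba$.
Let $H\subset\PP$ be the sum of the divisors $\{p_{i,0}=0\}$, so that $\OO_\PP(H)=\OO_\PP(\one)$.
For a $T$-variety $Y'$, let $Y'_\PP:=(E\times Y')/T$ be the associated fiber bundle over $\PP$.
We use the same subscript for linearized line bundles and stable divisors.
A section of degree $\gamma$ of a linearized line bundle $\mathscr N$ induces a section of $\mathscr N_\PP\otimes\OO_\PP(\gamma)$.
The bundle $V_\PP$ is the total space of $\bigoplus_k\OO_\PP(\beta_k)$, and each $s\in\Sigma_\ba$ is a section of it.

Choose a general $s\in\Sigma_\ba$, and consider the projective scheme
$$
Y_s\;:=\;\big\{(p,y)\in E\times Y\mid s(p)=f(y)\big\}/T\;=\;Y_\PP\times_{V_\PP}\PP.
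$$
The triples $(s,p,y)$ with $s(p)=f(y)$ form an affine bundle over $E\times Y$.
We apply generic smoothness to its projection to $\Sigma_\ba$.
It follows that $Y_s$ is empty or smooth of pure dimension $e:=|\ba|+\dim Y-N$, and that $\Delta_\PP$ and $H$ together cut out a reduced SNC divisor $\Delta_s$ on $Y_s$.
Moreover, given a $T$-stable dense open subset of $Y$, we may assume that every component of $Y_s$ has a point lying over it.
By Lemma~\ref{lem:meet}, $Y_s$ is nonempty if and only if (i) holds.

The subscheme $Y_s\subset Y_\PP$ is the zero locus of a section of $\bigoplus_k\OO(\beta_k)$, and it has the expected codimension.
Thus the fiber product above is Tor-independent.
By base change, the pushforward of $[\OO_{Y_s}(-\Delta_s)]$ to $K(\PP)$ equals
$$
[\OO_\PP(-\one)]\cdot\sum_\bb g_\bb\prod_{i=1}^n\big(1-[\OO_\PP(-\ee_i)]\big)^{b_i}.
$$
The product indexed by $\bb$ is the class of a linear subvariety $\PP^{\ba-\bb}$ when $\bb\le\ba$, and is zero otherwise.
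The Euler characteristic of $\OO(-\one)$ on $\PP^{\ba-\bb}$ is $1$ for $\bb=\ba$ and $0$ for all other $\bb$.
Therefore
$$
g_\ba\;=\;\chi\big(Y_s,\OO_{Y_s}(-\Delta_s)\big).
$$

For $m\gg0$, the divisor $A_\PP+mH$ is ample on $Z_\PP$.
By (b), the map $Y_s\to Z_\PP$ is generically finite on each component.
So the pullback of $A_\PP+mH$ to $Y_s$ is nef and big, and by (a) its support is $\Delta_s$.
Remark~\ref{rem:KV} and Serre duality now give
\begin{equation}\label{eq:h0}
(-1)^e\,g_\ba\;=\;h^0\big(Y_s,\omega_{Y_s}(\Delta_s)\big).
\end{equation}
The normal bundle of $Y_s$ in $Y_\PP$ has determinant $\OO(\kappa)$, and $\omega_\PP(H)=\OO_\PP(-\ba)$.
By adjunction,
\begin{equation}\label{eq:adjunction}
\omega_{Y_s}(\Delta_s)\;\cong\;\big(\omega_Y(\Delta)_\PP\otimes\OO(\kappa-\ba)\big)\big|_{Y_s}.
\end{equation}

Suppose that (i) and (ii) hold, and let $0\ne\eta\in M$ have degree $\gamma\le\kappa-\ba$.
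Then
$$
\eta\cdot\prod_{i=1}^np_{i,0}^{\,\kappa_i-a_i-\gamma_i}
$$
is a section of \eqref{eq:adjunction}.
It is not zero, because $Y_s$ is nonempty and, for general $s$, no component of $Y_s$ lies over $H$ or over the zero locus of $\eta$.
Hence $g_\ba\ne0$ by \eqref{eq:h0}.

Conversely, suppose that $g_\ba\ne0$.
Then $Y_s\ne\varnothing$, which gives (i).
Also, $\K_{Y,\Delta}$ must contain a monomial $\bt^\bm$ with $\bm\ge\ba$.
By \eqref{eq:duality}, the monomial $\bt^{\kappa-\bm}$ occurs in $\Hilb_M(\bt)\prod_k(1-\bt^{\beta_k})$.
Thus $M$ is nonzero in some degree $\gamma\le\kappa-\bm\le\kappa-\ba$, which gives (ii).
\end{proof}

\section{Triple intersections and logarithmic forms}\label{sec:triple}

We return to $X=G/B$ and fix $u,v\le w$.
The simple roots identify $T$ with $(\CC^*)^n$.
Let $U$ be the unipotent radical of $B$, with $T$ acting by conjugation.
As a product of root subgroups, $U$ is an affine space with one coordinate of degree $\beta$ for each positive root $\beta$.
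We take $V=U$ in Section~\ref{sec:rigidity}, so that $\kappa=2\rho$.
A function of degree $\gamma$ spans the character $e^{-\gamma}$.
Thus $t_i=e^{-\alpha_i}$, and the variables $x_i=1-t_i$ agree with those of the introduction.

Let $\LL$ be the ample line bundle on $X$ with $\LL^{2}\cong\omega_X^{-1}$.
We recall some facts on Bott--Samelson varieties (see \cite[Chapters~2 and~3]{BK}).
There is a $B$-equivariant projective resolution $\pi:Z_w\to X_w$ that is an isomorphism over $X_w^\circ$.
The set $\partial Z_w:=\pi^{-1}(\partial X_w)$ is an SNC divisor, and
\begin{equation}\label{eq:BS}
\omega_{Z_w}(\partial Z_w)\cong\pi^*\LL^{-1},\qquad
R\pi_*\OO_{Z_w}=\OO_{X_w},\qquad
R\pi_*\OO_{Z_w}(-\partial Z_w)=\OO_{X_w}(-\partial X_w).
\end{equation}
The first isomorphism is meant nonequivariantly.
The divisor $\partial Z_w$ is the support of an effective ample divisor.
Indeed, a very ample linear system has a $B$-stable member, which misses the open orbit, and we can add $\partial Z_w$ to a large multiple of it.
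The same facts hold for $B^-$-equivariant resolutions $\pi:Z^u\to X^u$ and $\pi:Z^v\to X^v$.

\begin{definition}
Consider the $T$-stable closed subscheme
$$
Y\;:=\;\big\{(g,z_1,z_2,z_3)\in U\times Z^u\times Z^v\times Z_w\;\big|\;\pi(z_1)=g\,\pi(z_2)=\pi(z_3)\big\}.
$$
Let $f:Y\to U$ be the first projection, and let $q:Y\to X$ send a point to $\pi(z_3)$.
Let $\Delta^u,\Delta^v,\Delta_w$ be the preimages of $\partial Z^u,\partial Z^v,\partial Z_w$ in $Y$.
The image of $f$ is
$$
D(u,v;w)\;:=\;\big\{g\in U\mid X^u\cap gX^v\cap X_w\ne\varnothing\big\}.
$$
\end{definition}

\begin{proposition}\label{prop:family}
The pairs $(Y,\Delta^u+\Delta^v)$ and $(Y,\Delta_w)$ satisfy Setup~\ref{setup}, and
$$
\K_{Y,\,\Delta^u+\Delta^v}\;=\;d_{u,v}^w,
\qquad
\K_{Y,\,\Delta_w}\;=\;c_{u,v}^w.
$$
\end{proposition}
\begin{proof}
The map $G\times^{B^-}Z^u\to X$ given by $[g,z]\mapsto g\pi(z)$ is $G$-equivariant.
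Hence it is smooth, and so is its restriction to every stratum of the boundary.
Its fibers are irreducible because the source is irreducible and $B$ is connected.
The same holds for $v$.
It follows that
$$
\mathcal Y\;:=\;\big(G\times^{B^-}Z^u\big)\times_X\big(G\times^{B^-}Z^v\big)\times_XZ_w
$$
is smooth, irreducible, and projective, and that the three boundaries form an SNC divisor on it.
The part of $\mathcal Y$ lying over the open cell $U\times U\subset(G/B^-)^2$ is isomorphic to $U\times Y$ by
\begin{equation}\label{eq:slice}
(g_1,g_2,z_1,z_2,z_3)\;\longmapsto\;\big(g_1,\,(g_1^{-1}g_2,\,z_1,\,z_2,\,g_1^{-1}z_3)\big).
\end{equation}
It is nonempty since $wB\in X^u\cap X^v\cap X_w$.
Therefore $Y$ is smooth and irreducible, it has codimension $2\dim X$ in $U\times Z^u\times Z^v\times Z_w$, and $\Delta^u+\Delta^v+\Delta_w$ is a reduced SNC divisor.

For the first pair, let $h$ be the projection to $Z^u\times Z^v$.
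For the second, let $h$ be the projection to $Z_w$.
In both cases $(f,h)$ is injective away from $\Delta^u+\Delta^v+\Delta_w$, so conditions (a) and (b) hold.

Under the pairing given by the equivariant Euler characteristic $\chi_T$, the bases $\{\xi^w\}$ and $\{\OO^w\}$ are dual to $\{[\OO_{X_w}]\}$ and $\{[\OO_{X_w}(-\partial X_w)]\}$, respectively \cite[Proposition~2.1]{GK}.
Thus
\begin{equation}\label{eq:pairing}
d_{u,v}^w=\chi_T\big(\xi^u\,\xi^v\,[\OO_{X_w}]\big),
\qquad
c_{u,v}^w=\chi_T\big(\OO^u\,\OO^v\,[\OO_{X_w}(-\partial X_w)]\big).
\end{equation}
The scheme $Y$ is the preimage of the small diagonal of $X^3$ under the equivariant map
$$
\mu(g,z_1,z_2,z_3)\;:=\;\big(\pi(z_1),\,g\pi(z_2),\,\pi(z_3)\big).
$$
Since $Y$ has the expected codimension, $[\OO_Y]=\mu^*[\OO_{\mathrm{diag}}]$.
A class in $K_T(U)$ can be computed by restricting it to the fixed point $1\in U$, over which $\mu$ is $\pi\times\pi\times\pi$.
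By the projection formula and \eqref{eq:BS}, the restrictions of $f_*[\OO_Y(-\Delta^u-\Delta^v)]$ and $f_*[\OO_Y(-\Delta_w)]$ are the two expressions in \eqref{eq:pairing}.
These have no negative exponents by \cite{AGM}.
\end{proof}

We next compute the two pieces of data in Theorem~\ref{thm:rigidity}, beginning with the logarithmic forms.
Let $Y^\circ:=Y\setminus\Delta_w$.

\begin{proposition}\label{prop:form}
The line bundle $\omega_Y(\Delta^u+\Delta^v)$ has a nonzero global section $\eta_0$ of degree $\rho+w\rho$.
Every nonzero homogeneous section of this bundle over $Y^\circ$ has degree at least $\rho+w\rho$, with equality only for the scalar multiples of $\eta_0$.
\end{proposition}
\begin{proof}
We first consider the graded domain $C:=\HH^0(Y^\circ,\OO_Y)$.
The map $(f,q):Y^\circ\to U\times X_w^\circ$ is proper, and the coordinates of the affine space $U\times X_w^\circ$ have positive roots as degrees.
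So $C$ is a finite module over a positively graded polynomial ring.
Its graded pieces are thus finite dimensional, and its degrees are bounded below coordinatewise.
All powers of a nonzero homogeneous element are nonzero, so its degree lies in $\NN^n$.
The piece of degree $\zero$ is a finite dimensional domain, and hence equals $\CC$.
In particular, the units of $C$ are constant.

The normal bundle of $Y$ in $U\times Z^u\times Z^v\times Z_w$ is $q^*T_X^{\oplus2}$.
Omitting pullbacks, adjunction gives an equivariant isomorphism
\begin{equation}\label{eq:canonical}
\omega_Y(\Delta^u+\Delta^v)\;\cong\;\omega_U\otimes\omega_{Z^u}(\partial Z^u)\otimes\omega_{Z^v}(\partial Z^v)\otimes\omega_{Z_w}\otimes\omega_X^{-2}.
\end{equation}
Since $U$ is an affine space, the pullbacks of $\LL$ along the action and the projection $U\times X\to X$ are isomorphic.
By \eqref{eq:BS}, the underlying line bundle of \eqref{eq:canonical} is therefore
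$$
q^*\big(\LL^{-1}\otimes\LL^{-1}\otimes\LL^{-1}\otimes\LL^4\big)(-\Delta_w)\;=\;(q^*\LL)(-\Delta_w).
$$
The extremal weight section of $\LL$ attached to $w$ vanishes on $X_w$ exactly along $\partial X_w$.
Its pullback gives a global section $\eta_0$ of $\omega_Y(\Delta^u+\Delta^v)$ with no zeros on $Y^\circ$.
Hence the sections over $Y^\circ$ form the free module $C\eta_0$.
As the units of $C$ are constant, $T$ preserves the line $\CC\eta_0$, and so $\eta_0$ is homogeneous.
It only remains to compute its degree.

The fibers of $Z^u$ and $Z^v$ over $wB$ are nonempty, projective, and $T$-stable.
So $Y^\circ$ has a $T$-fixed point $(1,z_1,z_2,wB)$.
The degree of $\eta_0$ equals the degree of a homogeneous local generator of \eqref{eq:canonical} at this point, and we compute it one factor at a time.

For $y\in W$, the positive roots $\beta$ with $y^{-1}\beta<0$ have sum $\rho-y\rho$, and the remaining positive roots have sum $\rho+y\rho$.
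The former are the degrees of the coordinates on $ByB/B$.
The negatives of the latter are the degrees of the coordinates on $B^-yB/B$.
Thus $\omega_X$ has degree $-2y\rho$ at $yB$, and $\omega_{Z_w}$ has degree $\rho-w\rho$ at $wB$.

By \eqref{eq:BS}, the square of $\omega_{Z^u}(\partial Z^u)$ is isomorphic to $\pi^*\omega_X$.
Since $Z^u$ is projective and connected, the two linearizations differ by a character.
So there is a constant $\gamma$ such that $\omega_{Z^u}(\partial Z^u)$ has degree $\gamma-y\rho$ at every fixed point over $yB$.
At the point $uB$ of the open cell its degree is $-\rho-u\rho$, which gives $\gamma=-\rho$.
Hence its degree at $z_1$ is $-\rho-w\rho$, and the same holds for $Z^v$ at $z_2$.
Adding the five contributions in \eqref{eq:canonical}, we obtain
$$
\deg(\eta_0)\;=\;2\rho+2(-\rho-w\rho)+(\rho-w\rho)+4w\rho\;=\;\rho+w\rho.\qedhere
$$
\end{proof}

The next proposition computes the function $r_D$ in terms of ordinary Schubert calculus.

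\begin{proposition}\label{prop:defect}
Let $D=D(u,v;w)$.
Then $r_D(I)=\delta(u_I,v_I;w_I)$ for all $I\subseteq[n]$.
\end{proposition}
\begin{proof}
We begin with $I=[n]$.
For $u'\in W$, let
$$
\mathcal D(u')\;:=\;\big\{(g_1B^-,g_2B^-)\;\big|\;g_1X^{u'}\cap g_2X^v\cap X_w\ne\varnothing\big\}\;\subseteq\;(G/B^-)^2.
$$
This set is closed and irreducible, being the image of the variety $\mathcal Y$ built from $u',v,w$.
By \eqref{eq:slice}, $\codim\mathcal D(u)=\codim(D,U)$.
By Kleiman transversality, $\mathcal D(u')$ has codimension zero if and only if $\sigma^{u'}\sigma^v\cap[X_w]\ne0$.

Let $s_i$ be a simple reflection and $P_i^-\supset B^-$ the corresponding minimal parabolic subgroup.
Then $P_i^-X^{u'}$ equals $X^{s_iu'}$ if $s_iu'<u'$, and equals $X^{u'}$ otherwise.
So the saturation of $\mathcal D(u')$ along the $\PP^1$-bundle $G/B^-\to G/P_i^-$ in the first factor is $\mathcal D(s_iu')$ in the first case and $\mathcal D(u')$ in the second.
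Each step down in the order $\le_L$ therefore lowers the codimension by at most one, and so $\codim\mathcal D(u)\le\delta(u,v;w)$.

Suppose that no step down from $u'$ lowers the codimension.
Then $\mathcal D(u')$ is saturated for every $i$, and so it is the product of $G/B^-$ with its second projection.
That projection is all of $G/B^-$, because $v\le w$ implies that every translate of $X^v$ meets $X_w$.
Hence $\mathcal D(u')$ has codimension zero.
Starting from $u$, we can thus lower the codimension by one at every step until it vanishes.
This proves that $\codim(D,U)=\delta(u,v;w)$.

Now let $I$ be arbitrary.
Let $L$ be the Levi subgroup with Weyl group $W_I$, and let $U_I:=U\cap L$.
Choose a one-parameter subgroup $\lambda$ of $T$ that pairs to zero with $\alpha_i$ for $i\in I$ and positively with the other simple roots.
Then $V_I=U_I$ and $\pr_I(g)=\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$.
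Since $Y$ is irreducible, the set
$$
D^\circ\;:=\;f(Y^\circ)\;=\;\big\{g\in U\mid X^u\cap gX^v\cap X_w^\circ\ne\varnothing\big\}
$$
is dense in $D$.
If $x\in X^u\cap gX^v\cap X_w^\circ$, then $\lim_{t\to0}\lambda(t)x$ lies in $X^u\cap\pr_I(g)X^v\cap U_IwB/B$.
It follows that
\begin{equation}\label{eq:levi}
\pr_I(D^\circ)\;=\;\big\{g\in U_I\mid X^u\cap gX^v\cap U_IwB/B\ne\varnothing\big\}.
\end{equation}

Let $z$ be the shortest element of $W_Iw$.
The map $l\mapsto lzB$ identifies the flag variety of $L$ with $F:=LzB/B$.
Under this identification, $U_IwB/B$ is the Schubert cell of $w_I$.
The set $X^u\cap F$ is the union of the opposite cells of those $y\in W_I$ with $yz\ge u$, so it is the opposite Schubert variety of $u_I$.
The same holds for $v$.
Thus \eqref{eq:levi} is the set $D^\circ$ for the triple $(u_I,v_I;w_I)$ in $L$.
By the first part of the proof, applied to the adjoint group of $L$, it has codimension $\delta(u_I,v_I;w_I)$ in $U_I$.
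\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We keep the notation of Section~\ref{sec:triple}, and write $r(I):=\delta(u_I,v_I;w_I)$.
By Proposition~\ref{prop:defect} and Lemma~\ref{lem:meet}, the function $r$ is nondecreasing and supermodular, with $r(\varnothing)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:family}, we can apply Theorem~\ref{thm:rigidity} to the pair $(Y,\Delta^u+\Delta^v)$, and the numbers $g_\ba$ are the coefficients of $d_{u,v}^w$.
By Proposition~\ref{prop:defect}, condition (i) of that theorem says that $\ba(I)\ge r(I)$ for all $I$.
By Proposition~\ref{prop:form}, the module $M=\HH^0(Y,\omega_Y(\Delta^u+\Delta^v))$ has a smallest degree, namely $\rho+w\rho$.
So condition (ii) says that
$$
\rho+w\rho\;\le\;2\rho-\ba,
\qquad\text{that is,}\qquad
\ba\;\le\;\rho-w\rho.
$$
This proves the description of the support.

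The piece of $M$ in degree $\rho+w\rho$ is one-dimensional.
By \eqref{eq:duality}, the monomial $\bt^{\rho-w\rho}$ has coefficient $\pm1$ in $d_{u,v}^w$, and every other monomial in $\bt$ that occurs divides it.
After substituting $\bt=\one-\bx$, the monomial $\bx^{\rho-w\rho}$ has coefficient $\pm1$.
In particular, $\bm=\rho-w\rho$ satisfies $\bm(I)\ge r(I)$ for all $I$.
Lemma~\ref{lem:box} now shows that the support is $M^\natural$-convex.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (i) follows from Theorem~\ref{thm:main}, Lemma~\ref{lem:box}, and Remark~\ref{rem:facts}.

The structure constant of ordinary $K$-theory is the constant term of $d_{u,v}^w$.
Since $r$ is nondecreasing, this term is nonzero if and only if $u,v\le w$ and $\delta(u,v;w)=0$.
Equivalently, $\sigma^u\sigma^v\cap[X_w]\ne0$.
Now $\sigma^u\sigma^v$ is a nonnegative combination of classes $\sigma^{w'}$, and the effective class $\sigma^{w'}\cap[X_w]$ is nonzero exactly when $w'\le w$.
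This proves (ii).
\end{proof}

\begin{example}
In type $A_2$, take $u=v=s_1$.
Localization at the fixed points gives
$$
d_{s_1,s_1}^{s_1s_2}\;=\;-x_1(1-x_1)(1-x_2)
\qquad\text{and}\qquad
d_{s_1,s_1}^{s_2s_1}\;=\;(1-x_2)(1-2x_1-x_2+x_1x_2).
$$
In ordinary cohomology, $\sigma^{s_1}\sigma^{s_1}=\sigma^{s_2s_1}$.
For $w=s_1s_2$, we have $\rho-w\rho=(2,1)$, $r(\{1\})=r(\{1,2\})=1$, and $r(\{2\})=0$.
For $w=s_2s_1$, we have $\rho-w\rho=(1,2)$ and $r=0$.
Theorem~\ref{thm:main} gives the supports $\{1,2\}\times\{0,1\}$ and $\{0,1\}\times\{0,1,2\}$, in agreement with the two formulas.
\end{example}

\begin{example}
For $v=w$, the constant $d_{u,w}^w$ is the restriction of $\xi^u$ to the fixed point $wB$.
Since $\sigma^w\cap[X_w]$ is the class of a point, $\delta(u,w;w)=\ell(u)$.
So in every type, and for all $u\le w$,
$$
\Supp\big(\xi^u|_{wB}\big)\;=\;\big\{\ba\in\NN^n\mid\ba\le\rho-w\rho\ \text{ and }\ \ba(I)\ge\ell(u_I)\text{ for all }I\subseteq[n]\big\}.
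$$
\end{example}

\section{The basis of structure sheaves}\label{sec:structure}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
(i) We apply Theorem~\ref{thm:rigidity} to the pair $(Y,\Delta_w)$.
By Propositions~\ref{prop:family} and~\ref{prop:defect}, a vector $\ba$ lies in $\Supp(c_{u,v}^w)$ if and only if $\ba(I)\ge r(I)$ for all $I$ and $\omega_Y(\Delta_w)$ has a nonzero homogeneous section $\eta$ of degree at most $2\rho-\ba$.

Over $Y^\circ$, such an $\eta$ is a section of $\omega_Y\subseteq\omega_Y(\Delta^u+\Delta^v)$.
By Proposition~\ref{prop:form}, its degree is at least $\rho+w\rho$.
Hence $\ba\le\rho-w\rho$, and so $\ba\in\Supp(d_{u,v}^w)$ by Theorem~\ref{thm:main}.
If $\bb\le\ba$ lies in $\Supp(d_{u,v}^w)$, then $\bb(I)\ge r(I)$ for all $I$ and $\deg(\eta)\le2\rho-\bb$.
Thus $\bb\in\Supp(c_{u,v}^w)$.
The last assertion follows because every minimal element of $\Supp(d_{u,v}^w)$ has degree $\delta(u,v;w)$.

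(ii) Let $(i_1,\ldots,i_l)$ be a reduced word of $w$, and set $\beta_j:=s_{i_1}\cdots s_{i_{j-1}}(\alpha_{i_j})$.
The localization formula of Graham and Willems \cite{Willems} states that
\begin{equation}\label{eq:GW}
c_{u,w}^w\;=\;\OO^u|_{wB}\;=\;\sum_J(-1)^{|J|-\ell(u)}\prod_{j\in J}\big(1-e^{-\beta_j}\big),
\end{equation}
where $J$ ranges over the sets of positions whose subword has Demazure product $u$.
In each summand, the coefficient of $\bx^\ba$ is zero or has sign $(-1)^{|\ba|-\ell(u)}$, so no cancellation occurs.
The summand indexed by $J$ has largest exponent $\sum_{j\in J}\beta_j$.

Label $D_5$ so that its edges are $12$, $23$, $34$, and $35$.
Consider the following word and its roots, where each root is written as its string of coefficients in $\alpha_1,\ldots,\alpha_5$:
$$
\begin{array}{c|cccccccccc}
j&1&2&3&4&5&6&7&8&9&10\\\hline
i_j&1&2&4&3&2&4&5&3&2&4\\
\beta_j&10000&11000&00010&11110&00110&11100&11111&11211&11101&00111
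\end{array}
$$
All the $\beta_j$ are positive, so the word is reduced.
Let $w$ be its product, and let $u:=s_2s_4s_3s_2s_4$.
This element has length $5$ in the subgroup $\langle s_2,s_3,s_4\rangle$ of type $A_3$.

Every $J$ in \eqref{eq:GW} is contained in $J_0:=\{2,3,4,5,6,8,9,10\}$.
The positions $4,5,6,8,9,10$ spell a reduced word of length $6$, so $J$ omits at least one of them.
The root at each of these six positions is at least $\beta_5$ or at least $\beta_6$.
Set $\gamma:=\sum_{j\in J_0}\beta_j$.
Then every element of $\Supp(c_{u,w}^w)$ is at most $\gamma-\beta_5$ or at most $\gamma-\beta_6$.

The sets $J_0\setminus\{5\}$ and $J_0\setminus\{6\}$ spell $(2,4,3,4,3,2,4)$ and $(2,4,3,2,3,2,4)$, and both words have Demazure product $u$.
So the incomparable vectors $\gamma-\beta_5$ and $\gamma-\beta_6$ lie in the support, and they are its maximal elements.
Their degrees are $|\gamma|-2$ and $|\gamma|-3$.
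By Remark~\ref{rem:facts}, the support is not $M^\natural$-convex.
\end{proof}

\end{document}
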